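\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exact rates of decay in the Katznelson-Tzafriri theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a power-bounded operator on a Banach space $X$ whose spectrum meets the unit circle $\T$ only at $1$. This paper determines how slowly $\|T^n(I-T)\|$ can decay under an arbitrary monotone bound on $\|R(\e^{\ii\theta},T)\|$. The logarithmic correction in the known estimate is replaced by the logarithm of a finite-dimensional Fourier type constant of $X$, and the resulting rate is shown to be attained on a subspace of $L^2(\T;X)$. When $X$ is not isomorphic to a Hilbert space and the bound grows faster than $|\theta|^{-1}$, the leading constant is found as well. For the class of all Banach spaces, the exact order of the slowest decay is obtained without any rescaling of $n$. In particular, the logarithm is needed for polynomial resolvent growth of every order greater than one.
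\end{abstract}

\maketitle

\section{Introduction}

Much of the asymptotic theory of discrete operator semigroups grew out of the following result of Katznelson and Tzafriri \cite[Theorem~1]{KT}, in which $\T$ denotes the unit circle. Its variants and applications are surveyed in \cite{BS}.

\begin{thm}
A power-bounded operator $T$ on a complex Banach space satisfies $\|T^n(I-T)\|\to0$ as $n\to\infty$ precisely when $\sigma(T)\cap\T\subset\{1\}$.
\end{thm}

The speed of this convergence is governed by the resolvent near $1$. Suppose that $\sigma(T)\cap\T=\{1\}$ and that $\|R(\e^{\ii\theta},T)\|\le m(|\theta|)$, where $m$ is continuous and non-increasing. Building on work of Batty and Duyckaerts \cite{BD} for $C_0$-semigroups, Seifert \cite[Theorem~2.11]{Sei16} proved that, for every $c\in(0,1)$,
\begin{equation}\label{mlog}
\|T^n(I-T)\|=O\big(m_{\log}^{-1}(cn)\big),\quad\mbox{where}\quad m_{\log}(\theta):=m(\theta)\log\Big(1+\frac{m(\theta)}{\theta}\Big).
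\end{equation}
Other proofs appear in \cite{PS,Sei15}. For $m(\theta)=A\theta^{-\alpha}$ the bound is of order $(n^{-1}\log n)^{1/\alpha}$. If $\alpha>2$, this order is attained along a subsequence \cite[Theorem~3.6]{Sei16}, while the range $1<\alpha\le2$ was left open in \cite[Remark~3.8]{Sei16}. The logarithm can be dropped if $\alpha=1$, and also on Hilbert spaces \cite[Theorem~3.10]{Sei16}; Ng and Seifert \cite{NS} extended the latter result to functions $m$ of reciprocally positive increase. Optimality results for $C_0$-semigroups are found in \cite{BT,DS}. Fourier type has been used to obtain decay rates for semigroups which need not be bounded, for instance in \cite{RV,SC}.

The aim of this paper is to replace \eqref{mlog} by an estimate which is optimal for every $m$ and which takes account of the underlying space $X$. The space enters only through the growth of its Fourier type $2$ constants $\Phi_X(N)\in[1,N]$, defined in \eqref{Phi} below. As an illustration, suppose that $m(\theta)\sim A\theta^{-\alpha}$ with $\alpha>1$, that $\|T^n\|\le M$ for all $n\geq0$, and that $X$ is not isomorphic to a Hilbert space. Then
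\begin{equation}\label{headline}
\|T^n(I-T)\|\le\big(M+o(1)\big)\left(\frac{A\log\Phi_X(n^{1-1/\alpha})}{n}\right)^{1/\alpha},
\end{equation}
and equality holds for a suitable operator on a subspace of $L^2(\T;X)$. On general Banach spaces the slowest decay is therefore asymptotic to $M\big((1-1/\alpha)An^{-1}\log n\big)^{1/\alpha}$. This settles the range $1<\alpha\le2$, and it gives the best constant for all $\alpha>1$. For resolvent growth close to $|\theta|^{-1}$, the new bound is of smaller order than \eqref{mlog} on every Banach space.

Section~\ref{sec:general} contains two upper bounds. The first (Theorem~\ref{upper}) depends on $X$, and the second (Theorem~\ref{upperW}) holds on all spaces and involves no constant $c<1$. Section~\ref{sec:optimal} shows that both are optimal for arbitrary $m$ (Theorems~\ref{lower} and~\ref{lowerW}). Section~\ref{sec:regular} treats regularly varying resolvent growth and derives \eqref{headline}.

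All Banach spaces are complex and non-zero. The symbols $\B(X)$, $\sigma(T)$ and $\rho(T)$ have their usual meanings, and $R(\lambda,T):=(\lambda-T)^{-1}$. The space $L^2(\T;X)$, taken with respect to normalised Lebesgue measure, is abbreviated to $L^2(X)$. Both $L^2(L^2(X))$ and any countable $\ell^2$-sum of copies of $L^2(X)$ are isometric to $L^2(X)$. Unless they have been specified, $c$ and $C$ denote positive constants which may change from line to line. Finally, $f=\Theta(g)$ means that $f=O(g)$ and $g=O(f)$, and $f\sim g$ means that $f/g\to1$.

\section{General results}\label{sec:general}

Let $T\in\B(X)$ be power-bounded with $\sigma(T)\cap\T=\{1\}$. As in \cite{Sei16}, a non-increasing function $m:(0,\pi]\to(0,\infty)$ is called a \emph{dominating function} for the resolvent of $T$ if $\|R(\e^{\ii\theta},T)\|\le m(|\theta|)$ for $0<|\theta|\le\pi$. Continuity is not required here. Since $1\in\sigma(T)$, any such function satisfies $\theta m(\theta)\ge1$.

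Given $s>0$, let $\Phi_X(s)$ be the least constant such that
\begin{equation}\label{Phi}
\frac1{2\pi}\int_0^{2\pi}\bigg\|\sum_{k=1}^{\lceil s\rceil}\e^{\ii kt}x_k\bigg\|^2\dd t\le\Phi_X(s)\sum_{k=1}^{\lceil s\rceil}\|x_k\|^2
\end{equation}
for all choices of $x_k\in X$; constants of this kind are studied in \cite{PW}. The function $\Phi_X$ is non-decreasing, and splitting the sum into blocks shows that
\begin{equation}\label{Phi_prop}
1\le\Phi_X(s)\le\lceil s\rceil\quad\mbox{and}\quad\Phi_X(ks)\le k\Phi_X(s),\qquad k\in\NN.
\end{equation}
By Kwapie\'n's theorem \cite{Kw}, $\Phi_X$ is bounded if and only if $X$ is isomorphic to a Hilbert space. At the other extreme, $\Phi_{\ell^1}(s)=\lceil s\rceil$. By Fubini's theorem, $\Phi_Y\le\Phi_X$ for every closed subspace $Y$ of $L^2(X)$.

The rate of decay will be described, for $t\ge1$, by the function
\begin{equation}\label{Omega}
\Omega_{m,X}(t):=\sup_{0<\theta\le\pi}\theta\min\Big\{1,\,\Phi_X\big(\theta m(\theta)\big)\e^{-t/m(\theta)}\Big\}.
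\end{equation}
Taking $\theta=t^{-1}$ shows that $\Omega_{m,X}(t)\ge(\e t)^{-1}$. For fixed $\theta_1>0$, the supremum over $[\theta_1,\pi]$ decays exponentially in $t$. In particular, $\Omega_{m,X}(t)\to0$ as $t\to\infty$.

Two lemmas are needed. The first replaces the use of Parseval's identity in Hilbert space arguments such as those of \cite{BT,Sei16}.

\begin{lem}\label{L2}
Let $T\in\B(X)$ satisfy $\|T^n\|\le M$ for all $n\ge0$, and let $\mu\ge\pi^{-1}$. Suppose that $\|R(\e^{\ii\vartheta},T)\|\le\mu$ for all $\vartheta$ in an interval $\Delta\subset[-\pi,\pi]$ of length at most $\theta$. Then
$$\int_\Delta\|R(\e^{\ii\vartheta},T)x\|^2\,\dd\vartheta\le CM^2\mu\,\Phi_X(\theta\mu)\|x\|^2,\qquad x\in X,$$
where $C$ is an absolute constant. The same estimate, still with $\Phi_X$ on the right, holds for $T^*$ on $X^*$.
\end{lem}

\begin{proof}[\textsc{Proof}]
Let $\Delta_1,\Delta_2\subset\RR$ be intervals with $|\Delta_1||\Delta_2|\le2\pi N$, where $N\in\NN$. For $f\in L^2(\Delta_2;X)$, the transform $\widehat f(\xi):=\int_{\Delta_2}\e^{-\ii\xi t}f(t)\,\dd t$ satisfies
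\begin{equation}\label{local}
\int_{\Delta_1}\|\widehat f(\xi)\|^2\,\dd\xi\le2\pi\Phi_X(N)\int_{\Delta_2}\|f(t)\|^2\,\dd t.
\end{equation}
Indeed, by scaling, translating and enlarging the intervals it suffices to take $\Delta_1=[0,2\pi]$ and $\Delta_2=[0,N]$. Then $\widehat f(\xi)=\int_0^1\e^{-\ii\xi t}\sum_{k=0}^{N-1}\e^{-\ii k\xi}f(k+t)\,\dd t$, so \eqref{local} follows from \eqref{Phi} and Minkowski's inequality. The condition on the two intervals is symmetric and $L^2(\Delta_1;X)$ is norming for $L^2(\Delta_1;X^*)$, so by duality \eqref{local} also holds for $X^*$-valued functions.

Now apply \eqref{local} to the function equal to $y_k$ on $[k,k+1)$ for $0\le k<L$. Since $|\int_0^1\e^{-\ii\vartheta t}\,\dd t|\ge2/\pi$ for $|\vartheta|\le\pi$, this gives
\begin{equation}\label{local2}
\int_\Delta\bigg\|\sum_{k=0}^{L-1}\e^{-\ii k\vartheta}y_k\bigg\|^2\dd\vartheta\le16\,\Phi_X(\theta L)\sum_{k=0}^{L-1}\|y_k\|^2
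\end{equation}
for vectors $y_k$ in $X$ or in $X^*$. Let $L:=\lceil\mu\rceil\le5\mu$. Averaging the identity $R(z,T)=\sum_{k<l}z^{-k-1}T^k+R(z,T)z^{-l}T^l$ over $1\le l\le L$ yields
$$R(z,T)x=\sum_{k=0}^{L-1}\Big(1-\frac kL\Big)z^{-k-1}T^kx+\frac{R(z,T)}{L}\sum_{k=1}^Lz^{-k}T^kx.$$
As $\|R(z,T)\|\le L$ on the arc in question, the result follows from \eqref{local2} and \eqref{Phi_prop}. The argument for $T^*$ is identical.
\end{proof}

The second lemma provides a cut-off function. It rests on the triangular wave familiar from the proof of Bernstein's inequality.

\begin{lem}\label{cutoff}
Given $\ep>0$, there is an even function $G\in C_c^\infty(\RR)$, equal to $1$ on $[-1,1]$, such that $\kappa(t):=\frac1{2\pi}\int_\RR G(s)\e^{-\ii st}\,\dd s$ satisfies $\|\kappa'\|_{L^1}\le1+\ep$.
\end{lem}

\begin{proof}[\textsc{Proof}]
If $H$ is the Fourier transform of a measure, write $\|H\|_A$ for the total variation of that measure. Let $a>1$ and $b>0$. Let $\Lambda$ be the odd $4a$-periodic triangular wave with $\Lambda(s)=s$ on $[-a,a]$. The Fourier coefficients of $\Lambda(\cdot+a)$ are non-negative, so $\|\Lambda\|_A=\Lambda(a)=a$. The function $V:=(2b)^{-1}\one_{[-b,b]}*\one_{[-a-b,a+b]}$ equals $1$ on $[-a,a]$, and $\|V\|_A\le(1+a/b)^{1/2}$ by Plancherel's theorem. Let $H$ be the convolution of $\Lambda V$ with a smooth even probability density supported in $[1-a,a-1]$. Then $H\in C_c^\infty(\RR)$ is odd and $H(s)=s$ on $[-1,1]$. For $G(s):=H(s)/s$ it follows that $\|\kappa'\|_{L^1}=\|H\|_A\le a(1+a/b)^{1/2}$. It remains to take $a$ close to $1$ and $b$ large.
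\end{proof}

Both upper bounds are consequences of the next estimate. The strategy of cutting off low frequencies and integrating by parts repeatedly comes from \cite{CS,PS,Sei15}. Here the number of integrations by parts varies between dyadic arcs, and the remainders are estimated by means of Lemma~\ref{L2}. For $n\ge1$ and $0<\theta\le\pi$, let
$$\Psi_n(\theta):=\theta\,\Phi_X\big(\theta m(\theta)\big)\Big(\frac n{m(\theta)}\Big)^{1/2}\e^{-n/m(\theta)}.$$

\begin{prp}\label{master}
Given $\ep>0$ and $M\ge1$, there exist $\tau_0\in(0,\pi)$ and $C>0$ with the following property. Let $T\in\B(X)$ satisfy $\sigma(T)\cap\T=\{1\}$ and $\|T^k\|\le M$ for all $k\ge0$, and let $m$ be a dominating function for its resolvent. If $0<\tau<\tau_0$ and $m(\tau)\le n$, then
$$\|T^n(I-T)\|\le(1+\ep)M\tau+C\,\frac{\tau m(\tau)}n+C\sup_{\sigma\ge\tau}\sum_{j\ge0,\;2^j\sigma<\pi}\Psi_n(2^j\sigma).$$
\end{prp}

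\begin{proof}[\textsc{Proof}]
Write $R(z):=R(z,T)$. Let $G$ and $\kappa$ be as in Lemma~\ref{cutoff}, choose $K>1$ such that $G$ is supported in $[-K,K]$, and set $\tau_0:=\pi/K$. The Fourier coefficients of $\vartheta\mapsto G(\vartheta/\tau)$ on $[-\pi,\pi]$ are $g_k:=\tau\kappa(k\tau)$. Expanding $R(r\e^{\ii\vartheta})$ in a power series for $r>1$ and letting $r\to1$ shows that
$$T^n(I-T)-\sum_{k\ge0}g_{k-n}T^k(I-T)=\frac1{2\pi}\int_{-\pi}^\pi\big(1-G(\vartheta/\tau)\big)\e^{\ii(n+1)\vartheta}(I-T)R(\e^{\ii\vartheta})\,\dd\vartheta.$$
The sum on the left equals $g_{-n}I+\sum_{k\ge1}(g_{k-n}-g_{k-n-1})T^k$, so its norm is at most
$$M\sum_{k\in\ZZ}|g_k-g_{k-1}|\le M\tau\|\kappa'\|_{L^1}\le(1+\ep)M\tau.$$
By Fubini's theorem, the right-hand side equals $-\int_1^KG'(s)J(s\tau)\,\dd s$, where
$$J(\sigma):=\frac1{2\pi\ii}\int_{\Gamma(\sigma)}z^n(I-T)R(z)\,\dd z$$
and $\Gamma(\sigma)$ is the arc $\{\e^{\ii\vartheta}:\sigma\le\vartheta\le2\pi-\sigma\}$. It therefore suffices to show that, for $\tau\le\sigma<\pi$,
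\begin{equation}\label{J}
\|J(\sigma)\|\le C\,\frac{\sigma m(\sigma)}n+C\sum_{j\ge0,\;2^j\sigma<\pi}\Psi_n(2^j\sigma).
\end{equation}

For those $j\ge0$ with $\theta_j:=2^j\sigma<\pi$, let
$$\mu_j:=m(\theta_j),\quad u_j:=n/\mu_j,\quad k_j:=\lfloor u_j\rfloor+1,$$
and let $\Gamma_j:=\{\e^{\ii\vartheta}:\theta_j\le|\vartheta|\le\min\{2\theta_j,\pi\}\}$. Then $1\le u_0\le u_1\le\dots$, so $k_j\ge2$, and Stirling's formula gives
\begin{equation}\label{stirling}
k_j!\,u_j^{-k_j}\le Cu_j^{1/2}\e^{-u_j}.
\end{equation}
For $l\ge0$, define
$$D_l(z):=\frac{l!\,n!}{(n+l)!}\,z^{n+l}(I-T)R(z)^{l+1},\qquad E_l(z):=\frac{zD_l(z)}{n+l+1}.$$
Then $E_l'=D_l-D_{l+1}$. On $\Gamma_j$, the integrand $D_0$ of $J(\sigma)$ will be written as $D_{k_j}+\sum_{l<k_j}E_l'$. For $z\in\Gamma_j$,
$$\|(I-T)R(z)\|=\|I+(1-z)R(z)\|\le3\theta_j\mu_j,$$
and hence $\|E_l(z)\|\le3\theta_j\,l!\,u_j^{-l-1}$. Note also that $l!\,u_j^{-l}$ is non-increasing in $l$ for $0\le l\le u_j$.

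Consider first the boundary terms. At each of the points $\e^{\pm\ii\sigma}$ they have total norm at most
$$\frac{3\sigma}{u_0}\sum_{0\le l\le u_0}l!\,u_0^{-l}\le\frac{6\sigma}{u_0}=\frac{6\sigma m(\sigma)}n.$$
At $\e^{\pm\ii\theta_j}$ with $j\ge1$, the terms with $l<k_{j-1}$ arising from $\Gamma_{j-1}$ and $\Gamma_j$ cancel. There remain at most $u_j$ terms, with $k_{j-1}\le l\le u_j$. By \eqref{stirling}, their total norm is at most
$$3\theta_j\,k_{j-1}!\,u_j^{-k_{j-1}}\le6\theta_{j-1}\,k_{j-1}!\,u_{j-1}^{-k_{j-1}}\le C\Psi_n(\theta_{j-1}).$$

It remains to integrate $D_k$ over $\Gamma_j$, where $k=k_j$. Let $x\in X$ and $x^*\in X^*$ be unit vectors. Since $k\ge2$, one has $\|(I-T)R(z)^{k-1}\|\le3\theta_j\mu_j^{k-1}$ on $\Gamma_j$, and so
$$|\langle D_k(z)x,x^*\rangle|\le3\theta_j\mu_j^{k-1}\frac{k!}{n^k}\,\|R(z)x\|\,\|R(z)^*x^*\|.$$
The Cauchy-Schwarz inequality, Lemma~\ref{L2} and \eqref{stirling} now give
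$$\bigg\|\int_{\Gamma_j}D_k(z)\,\dd z\bigg\|\le CM^2\theta_j\Phi_X(\theta_j\mu_j)\,k!\,u_j^{-k}\le C\Psi_n(\theta_j).$$
This proves \eqref{J}.
\end{proof}

The following theorem is the main upper bound of the paper.

\begin{thm}\label{upper}
Let $T\in\B(X)$ be a power-bounded operator with $\sigma(T)\cap\T=\{1\}$, let $m$ be a dominating function for its resolvent, and let $c\in(0,1)$. Then
$$\|T^n(I-T)\|=O\big(\Omega_{m,X}(cn)\big),\qquad n\to\infty.$$
If $X$ is not isomorphic to a Hilbert space and $\theta m(\theta)\to\infty$ as $\theta\to0$, then
$$\limsup_{n\to\infty}\frac{\|T^n(I-T)\|}{\Omega_{m,X}(cn)}\le\sup_{k\ge0}\|T^k\|.$$
\end{thm}

\begin{proof}[\textsc{Proof}]
Let $M:=\sup_{k\ge0}\|T^k\|$ and $\omega:=\Omega_{m,X}(cn)$. Suppose that $\omega<\theta\le\pi$, and write $u:=n/m(\theta)$. The minimum in \eqref{Omega} is then less than $1$, so $\theta\Phi_X(\theta m(\theta))\e^{-cu}\le\omega$. In particular,
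\begin{equation}\label{ubig}
\frac n{m(\theta)}\ge\log\Big(\frac\theta\omega\,\Phi_X\big(\theta m(\theta)\big)\Big).
\end{equation}
Moreover,
$$\Psi_n(\theta)\le\omega u^{1/2}\e^{-(1-c)u}\le\frac{C\omega}u\,\e^{-(1-c)u/2}\le C\omega\,\frac{m(\theta)}n\Big(\frac\omega\theta\Big)^{(1-c)/2}.$$
Summing a geometric series in Proposition~\ref{master} gives
$$\|T^n(I-T)\|\le\Big((1+\ep)M+C\frac{m(\tau)}n\Big)\tau$$
whenever $\omega<\tau<\tau_0$ and $m(\tau)\le n$, with $C$ depending only on $\ep$, $M$ and $c$. Recall that $\omega\to0$ as $n\to\infty$. For the first statement take $\tau=3\omega$, so that $m(\tau)\le n$ by \eqref{ubig}. For the second take $\tau=(1+\ep)\omega$. Then $\Phi_X(\tau m(\tau))\to\infty$, so $m(\tau)/n\to0$ by \eqref{ubig}. The upper limit is thus at most $(1+\ep)^2M$ for every $\ep>0$.
\end{proof}

\begin{rem}\label{subspace_rem}
The function $\Phi_X$ is used only as an upper bound in Proposition~\ref{master}. Both conclusions therefore hold for operators on any space $Y$ with $\Phi_Y\le\Phi_X$. This covers the closed subspaces of $L^2(X)$ and, for $X=\ell^1$, all Banach spaces.
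\end{rem}

\begin{rem}
Suppose that $m$ is continuous and let $\tau=m_{\log}^{-1}(t)$. For $\theta\ge\tau$, the expression in \eqref{Omega} is at most $2\pi^2m(\tau)\e^{-t/m(\tau)}\le2\pi^2\tau$. Hence $\Omega_{m,X}(t)\le2\pi^2m_{\log}^{-1}(t)$, and Theorem~\ref{upper} implies \eqref{mlog}. It also contains the two logarithm-free cases of \cite{Sei16}: if $m(\theta)=A\theta^{-\alpha}$, and if either $\alpha=1$ or $X$ is a Hilbert space, then $\Omega_{m,X}(t)=O(t^{-1/\alpha})$.
\end{rem}

Example~\ref{endpoint} below shows that one cannot take $c=1$ in Theorem~\ref{upper}. On general Banach spaces, the correct bound with no rescaling of $n$ is given instead by
\begin{equation}\label{W}
W_m(n):=\int_0^\pi\min\{1,h_n(\theta)\}\,\dd\theta,\qquad h_n(\theta):=\theta\big(nm(\theta)\big)^{1/2}\e^{-n/m(\theta)}.
\end{equation}
Observe that $h_n(\theta)/\theta$ is non-increasing in $\theta$, and that $W_m(n)\to0$ as $n\to\infty$ by dominated convergence.

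\begin{thm}\label{upperW}
Let $T\in\B(X)$ be a power-bounded operator with $\sigma(T)\cap\T=\{1\}$, and let $m$ be a dominating function for its resolvent. Then $\|T^n(I-T)\|=O(W_m(n))$ as $n\to\infty$.
\end{thm}

\begin{proof}[\textsc{Proof}]
Write $w:=W_m(n)$. If $h_n(\theta)\ge1$, then $h_n(s)\ge s/\theta$ for $s\le\theta$, and so $w\ge\theta/2$. Thus $h_n<1$ on $(2w,\pi]$. Next, $h_n(\theta)\ge n\theta/\e$ whenever $m(\theta)\ge n$. This applies to all $\theta\le n^{-1}$, so $w\ge(2\e n)^{-1}$. Let $n$ be large and set $\tau:=20w$. Then $n\tau/\e>1>h_n(\tau)$, which forces $m(\tau)<n$. Finally, \eqref{Phi_prop} gives
$$\Psi_n(\theta)\le2\theta h_n(\theta)\le8\int_{\theta/2}^\theta h_n(s)\,\dd s.$$
The sums in Proposition~\ref{master} are therefore at most $8\int_{\tau/2}^\pi h_n(s)\,\dd s\le8w$, and the result follows.
\end{proof}

\section{Optimality for arbitrary resolvent growth}\label{sec:optimal}

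Throughout this section, $m:(0,\pi]\to(0,\infty)$ is any non-increasing function satisfying
\begin{equation}\label{norm}
m(\theta)\ge2/\theta,\qquad0<\theta\le\pi.
\end{equation}
This is a normalisation, since twice any dominating function has this property. Given $M\ge1$, an operator $T$ will be called \emph{$(m,M)$-admissible} if $\|T^k\|\le M$ for all $k\ge0$ and if $\e^{\ii\vartheta}\in\rho(T)$ with $\|R(\e^{\ii\vartheta},T)\|\le m(|\vartheta|)$ for $0<|\vartheta|\le\pi$.

The identity operator is admissible by \eqref{norm}, and so is any countable $\ell^2$-sum of admissible operators. It will thus be enough to construct a separate operator for each $n$. The direct sum of these operators and the identity on $\CC$ then serves for all $n$ at once, and its spectrum meets $\T$ exactly at $1$. The first lemma allows the individual operators to be placed at a prescribed frequency.

\begin{lem}\label{rotate}
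Let $0<\theta\le\pi$ and $\zeta:=\e^{\ii\theta/10}$.
\begin{enumerate}[\upshape(a)]
\item If $B$ is an operator with $\|B-I\|\le\theta/100$, then $\|(I-\zeta B)x\|\ge\theta\|x\|/20$ for all $x$, and $\|R(\e^{\ii\vartheta},\zeta B)\|\le2/|\vartheta|$ whenever $0<|\vartheta|\le\pi$ and $|\vartheta|\notin(\theta/32,\theta]$.
\item If $10\le\mu\le m(\theta)$, then multiplication by $\lambda:=(1-\mu^{-1})\zeta$ on $\CC$ is $(m,1)$-admissible, and $|1-\lambda|\ge\theta/20$.
\end{enumerate}
\end{lem}

\begin{proof}[\textsc{Proof}]
The inequalities $2|s|/\pi\le|1-\e^{\ii s}|\le|s|$ for $|s|\le\pi$ show that $|1-\zeta|\ge0.06\,\theta$, that $|\e^{\ii\vartheta}-\zeta|\ge0.53|\vartheta|$ for $\theta\le|\vartheta|\le\pi$, and that $|\e^{\ii\vartheta}-\zeta|\ge0.04\,\theta$ for $|\vartheta|\le\theta/32$. Part (a) follows from the triangle inequality and a Neumann series. For (b), use the identity $|\e^{\ii\vartheta}-\lambda|^2=\mu^{-2}+(1-\mu^{-1})|\e^{\ii\vartheta}-\zeta|^2$. It gives $|\e^{\ii\vartheta}-\lambda|\ge\mu^{-1}$ for all $\vartheta$, as well as $|\e^{\ii\vartheta}-\lambda|\ge|\vartheta|/2$ for $|\vartheta|\ge\theta$ and $|1-\lambda|\ge\theta/20$.
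\end{proof}

The geometry of $X$ enters through the next lemma. It produces two translation-invariant seminorms which are ordered one way on characters and, by a large margin, the other way on their sum. Given $N\in\NN$, let $E$ be the space of complex sequences $a=(a_k)_{|k|<2N}$, with standard basis $(e_k)$. Let $\one:=\sum_ke_k$ and $U(t)a:=(\e^{\ii kt}a_k)$.

\begin{lem}\label{twonorms}
There exist linear maps $J_0,J_1:E\to L^2(X)$, with $J_0$ injective, such that the seminorms $|a|_i:=\|J_ia\|$ have the following properties:
\begin{enumerate}[\upshape(i)]
\item $|U(t)a|_i=|a|_i$ and $|U(t)a-a|_i\le2N|t||a|_i$ for $a\in E$, $t\in\RR$ and $i=0,1$;
\item $|e_k|_1\le|e_k|_0$ for $|k|<2N$;
\item $|\one|_1\ge\frac1{10}\Phi_X(N)|\one|_0$.
\end{enumerate}
\end{lem}

\begin{proof}[\textsc{Proof}]
Choose $x_1,\dots,x_N\in X$ with $\sum_j\|x_j\|^2=1$ such that the norm $\phi$ of $t\mapsto\sum_j\e^{\ii jt}x_j$ in $L^2(X)$ satisfies $\phi^2\ge\Phi_X(N)/2$. Set $x_j:=0$ for all other $j\in\ZZ$. The maps will be of the form
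$$(J_0a)(t):=\sum_ka_k\e^{\ii kt}u_k,\qquad(J_1a)(t):=\sum_ka_k\e^{\ii kt}v_k,$$
with $u_k,v_k\in L^2(X)$ and with $L^2(L^2(X))$ identified with $L^2(X)$. Property (i) then follows from translation invariance and Bernstein's inequality for vector-valued trigonometric polynomials.

Define $F\in L^2(L^2(X))$ by $F(t)(s):=\e^{\ii js}x_j$ if $\pi j/N\le t<\pi(j+1)/N$ and $1\le j\le N$, and by $F(t):=0$ on the rest of the circle. Then $\|F\|^2=(2N)^{-1}$. The Fourier coefficients of $F$ are
$$\widehat F(k)(s)=\gamma_k\sum_j\e^{\ii j(s-\pi k/N)}x_j,\qquad\gamma_k:=\frac1{2\pi}\int_0^{\pi/N}\e^{-\ii kt}\,\dd t,$$
so $\|\widehat F(k)\|=|\gamma_k|\phi$. Let $u_k:=(1-\frac{|k|}{2N})\widehat F(k)$. Then $u_k\ne0$ for $|k|<2N$, and $\|u_k\|\ge\phi/(2\pi N)$ for $|k|\le N$. Since $J_0\one$ is a Fej\'er mean of $F$, one has $|\one|_0\le(2N)^{-1/2}$.

Now let $v_k:=\frac\phi{2\pi N}(x_{k+r})_{r=1}^N$, an element of $\ell^2_N(X)\subset L^2(X)$. Then $\|v_k\|\le\phi/(2\pi N)$ for all $k$ and $v_k=0$ for $|k|\ge N$, which proves (ii). The $r$-th entry of $(J_1\one)(t)$ is $\frac\phi{2\pi N}\e^{-\ii rt}\sum_j\e^{\ii jt}x_j$. Hence $|\one|_1=\phi^2/(2\pi N^{1/2})$, and (iii) follows.
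\end{proof}

These seminorms are now combined with a slow shift. The device of intersecting a weighted space with an unweighted one goes back to examples of Greiner, Voigt and Wolff and of Arendt; see \cite[Section~5.1]{ABHN}.

\begin{lem}\label{block}
Given $\ep\in(0,\frac1{100}]$ and $M\ge1$, there exists $\Phi_0\ge\e^2$ with the following property. If $n\in\NN$, $0<\theta\le\pi$, $0<\mu\le n$ and $\Phi_X(\theta\mu)\ge\Phi_0$, then there is an operator $B$ on a finite-dimensional subspace of $L^2(X)$ such that
\begin{enumerate}[\upshape(i)]
\item $\|B^k\|\le M$ for all $k\ge0$, and $\|B-I\|\le\ep\theta$;
\item $\T\subset\rho(B)$ and $\|R(\lambda,B)\|\le\mu$ for all $\lambda\in\T$;
\item $\|B^n\|\ge(1-\ep)M\min\{1,\Phi_X(\theta\mu)\e^{-(1+\ep)n/\mu}\}$.
\end{enumerate}
\end{lem}

\begin{proof}[\textsc{Proof}]
In this proof, constants depend only on $\ep$ and $M$. By \eqref{Phi_prop}, both $\theta\mu$ and $\mu$ are large when $\Phi_0$ is large. Let $\delta:=\ep/(16M)$ and $u:=n/\mu\ge1$, and set
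$$\eta:=\frac1{\delta^4\mu},\quad Q:=\Big\lfloor\frac1{8\eta}\Big\rfloor,\quad N:=\Big\lfloor\frac{\delta\theta Q}{4\pi}\Big\rfloor,\quad q:=\frac1{1-(1+4\delta)\delta^4}.$$
If $\Phi_0$ is large, then $\eta\le\delta\theta$ and $c\theta\mu\le N\le Q/4$. Apply Lemma~\ref{twonorms} and multiply $J_1$ by $\delta/M$. By \eqref{Phi_prop},
\begin{equation}\label{scaled}
|e_k|_1\le\frac\delta M|e_k|_0\quad\mbox{and}\quad|\one|_1\ge c\,\Phi_X(\theta\mu)|\one|_0.
\end{equation}
Let $U:=U(2\pi/Q)$. For both seminorms, $U$ is isometric and $U-I$ has norm at most $\delta\theta$. Moreover, $U^Q=I$ and the eigenvalues of $U$ are distinct.

Let $p:=\lceil\eta n\rceil\ge\delta^{-4}$ and $l:=\lfloor\delta p\rfloor$. On the space $Z$ of sequences $x=(x_j)_{0\le j<p+l}$ in $E$, define
$$\|x\|_0^2:=\sum_jq^{2j}|x_j|_0^2,\quad\|x\|_1^2:=\sum_j|x_j|_1^2,\quad\|x\|^2:=\|x\|_0^2+\sum_jw_j^2|x_j|_1^2,$$
where $w_j:=M$ for $j<p$ and $w_j:=1$ for $j\ge p$. Then $(Z,\|\cdot\|)$ embeds isometrically in $L^2(X)$. Let $U$ act entrywise on $Z$ and, with $x_{p+l}:=0$, define
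$$(Bx)_j:=U\big((1-\eta)x_j+\eta x_{j+1}\big).$$
For both $\|\cdot\|_0$ and $\|\cdot\|_1$, the operator $B$ is a contraction and $B-U$ has norm at most $2\eta$. Hence $\|B^k\|\le M$ and $\|B-I\|\le M(\delta\theta+2\eta)\le\ep\theta$, which is (i). In addition,
\begin{equation}\label{strict}
\|Bx\|_0\le\Big(1-\eta+\frac\eta q\Big)\|x\|_0=\Big(1-\frac{1+4\delta}\mu\Big)\|x\|_0.
\end{equation}

To prove (ii), write $\lambda=\zeta\e^{\ii\psi}$ with $\zeta^Q=1$ and $|\psi|\le\pi/Q$, and let $P:=Q^{-1}\sum_{r=0}^{Q-1}\zeta^{-r}U^r$. This projection is contractive for $\|\cdot\|_0$ and $\|\cdot\|_1$. It is either zero or the entrywise projection onto a single vector $e_k$, so \eqref{scaled} gives $\|Px\|_1\le\frac\delta M\|x\|_0$. Let $x':=(I-P)x$ and $y':=(\lambda-U)x'$. Since $U^Q=I$ and $Py'=0$,
$$(1-\lambda^{-Q})x'=\sum_{r=0}^{Q-1}\lambda^{-r-1}U^ry'=\lambda^{-1}\sum_{r=0}^{Q-1}(\lambda^{-r}-\zeta^{-r})U^ry'.$$
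Here $|1-\lambda^{-Q}|\ge2Q|\psi|/\pi$ and $|\lambda^{-r}-\zeta^{-r}|\le r|\psi|$. Therefore $\|x'\|_1\le Q\|y'\|_1$ if $\psi\ne0$, and by continuity also if $\psi=0$. Now let $y:=(\lambda-B)x$. Then $y'=(I-P)(y+(B-U)x)$, and so
$$\|x\|_1\le\frac\delta M\|x\|_0+2Q\|y\|_1+4Q\eta\|x\|_1.$$
The last term can be absorbed because $4Q\eta\le\frac12$. Furthermore, $\|x\|_0\le\mu(1+4\delta)^{-1}\|y\|_0$ by \eqref{strict}, and $4MQ\le\delta\mu$. Thus
$$\|x\|\le\|x\|_0+M\|x\|_1\le(1+2\delta)\|x\|_0+4MQ\|y\|_1\le\Big(\frac{1+2\delta}{1+4\delta}+\delta\Big)\mu\|y\|\le\mu\|y\|.$$
As $Z$ is finite-dimensional, this proves (ii).

For (iii), let $x_j:=\one$ for $p\le j<p+l$ and $x_j:=0$ for $j<p$. If $\xi$ is a binomial random variable with parameters $n$ and $\eta$, then $(B^nx)_j=\pi_jU^n\one$, where $\pi_j:=\PP(p\le j+\xi<p+l)$. Since $\EE|\xi-p|\le1+p^{1/2}\le2\delta^2p\le4\delta l$,
$$\sum_{j=0}^{l-1}\pi_j\ge l-\EE|\xi-p|\ge(1-4\delta)l.$$
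Because $l\le p$, the Cauchy-Schwarz inequality gives $\|B^nx\|\ge(1-4\delta)Ml^{1/2}|\one|_1$. On the other hand, $\|x\|\le l^{1/2}(q^{p+l}|\one|_0+|\one|_1)$, and
$$(p+l)\log q\le(1+\delta)(\delta^{-4}u+1)(1+5\delta)\delta^4\le(1+8\delta)u.$$
It follows from \eqref{scaled} that
$$\|B^n\|\ge\frac{(1-4\delta)M}{1+\beta},\qquad\mbox{where}\quad\beta:=\frac{C\e^{(1+8\delta)u}}{\Phi_X(\theta\mu)}.$$
If $\beta\le\delta$, then $\|B^n\|\ge(1-\ep)M$. If $\beta>\delta$, then $\e^{2u}\ge c\Phi_0$, so $u$ is large when $\Phi_0$ is large. Since $8\delta\le\ep/2$, in this case
$$\|B^n\|\ge\frac{\delta M}{4\beta}\ge cM\e^{\ep u/2}\,\Phi_X(\theta\mu)\e^{-(1+\ep)u}\ge M\Phi_X(\theta\mu)\e^{-(1+\ep)u}.\qedhere$$
\end{proof}

The next theorem, taken together with Remark~\ref{subspace_rem}, shows that Theorem~\ref{upper} is optimal for every $X$ and every $m$.

\begin{thm}\label{lower}
Let $X$ be a Banach space, let $M\ge1$, and let $m$ be a non-increasing function satisfying \eqref{norm}. There exists an $(m,M)$-admissible operator $T$ on a closed subspace of $L^2(X)$, with $\sigma(T)\cap\T=\{1\}$, such that
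$$\liminf_{n\to\infty}\frac{\|T^n(I-T)\|}{\Omega_{m,X}(bn)}>0$$
for every $b>1$. If $X$ is not isomorphic to a Hilbert space and $\theta m(\theta)\to\infty$ as $\theta\to0$, then this lower limit is at least $M$ for every $b>1$.
\end{thm}

\begin{proof}[\textsc{Proof}]
Let $r(n)$ be the supremum of $\|S^n(I-S)\|$ over all $(m,M)$-admissible operators $S$ on closed subspaces of $L^2(X)$. A countable direct sum gives a single admissible operator $T$ with $\sigma(T)\cap\T=\{1\}$ and $\|T^n(I-T)\|=r(n)$ for all $n$. It remains to bound $r(n)$ from below.

Fix $b>1$ and $\ep\in(0,\frac1{100}]$ with $1+\ep\le b$, and let $\Phi_0$ be as in Lemma~\ref{block}. For each $n$, choose $\theta=\theta_n$ such that
$$\theta a\ge(1-\ep)\Omega_{m,X}(bn),\qquad\mbox{where}\quad a:=\min\big\{1,\Phi_X(\theta m(\theta))\e^{-bn/m(\theta)}\big\}.$$
The observations following \eqref{Omega} show that $\theta_n\to0$. Hence $\mu:=\min\{m(\theta),n\}$ tends to infinity.

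Suppose first that $\Phi_X(\theta\mu)\ge\Phi_0$, and let $B$ be the operator of Lemma~\ref{block}. Then
\begin{equation}\label{Bn}
\|B^n\|\ge(1-\ep)Ma,
\end{equation}
because the minimum in part (iii) of that lemma equals $1$ when $\mu=n$. The operator $\e^{\ii\theta/10}B$ is admissible: its resolvent at $\e^{\ii\vartheta}$ is bounded by $\mu\le m(|\vartheta|)$ if $|\vartheta|\le\theta$, and by $2/|\vartheta|$ otherwise, by Lemma~\ref{rotate}(a). The same lemma gives $r(n)\ge(1-\ep)\theta a/20$. If instead $\Phi_X(\theta\mu)<\Phi_0$, then Lemma~\ref{rotate}(b) shows that, for large $n$,
$$r(n)\ge\frac\theta{20}\Big(1-\frac1\mu\Big)^n\ge\frac\theta{20}\,\e^{-bn/\mu}\ge\frac{\theta a}{20}\min\{\e^{-b},\Phi_0^{-1}\}.$$
This proves the first statement.

Now suppose that $\Phi_X$ is unbounded and that $\vartheta m(\vartheta)\to\infty$ as $\vartheta\to0$. Evaluating the expression in \eqref{Omega} at $K/n$, for arbitrary fixed $K$, shows that $n\Omega_{m,X}(bn)\to\infty$. Hence $n\theta_n\to\infty$, and so $\theta\mu\to\infty$. For large $n$ there is therefore an operator $B$ as in Lemma~\ref{block} which satisfies \eqref{Bn}. Let $\zeta:=\e^{\ii(1-4\ep)\theta}$ and $S:=\zeta B$, so that $\|S-\zeta I\|\le\ep\theta$. There are three ranges of $\vartheta$ to consider.

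If $|\vartheta|\le\theta$, then $\|R(\e^{\ii\vartheta},S)\|\le\mu\le m(|\vartheta|)$. If $\theta<|\vartheta|\le10\theta$, then $|\e^{\ii\vartheta}-\zeta|\ge2\ep\theta$, so $\|R(\e^{\ii\vartheta},S)\|\le10/(\ep|\vartheta|)$, and this is at most $m(|\vartheta|)$ for large $n$. If $10\theta<|\vartheta|\le\pi$, then $|\e^{\ii\vartheta}-\zeta|-\ep\theta\ge2|\vartheta|/\pi-\theta\ge|\vartheta|/2$, so $\|R(\e^{\ii\vartheta},S)\|\le2/|\vartheta|$.

Thus $S$ is admissible for large $n$, and
$$r(n)\ge\big(|1-\zeta|-\ep\theta\big)\|B^n\|\ge(1-6\ep)(1-\ep)^2M\,\Omega_{m,X}(bn).$$
Letting $\ep\to0$ completes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{lower} concerns subspaces of $L^2(X)$. It shows that no better estimate holds under a geometric hypothesis which passes to such subspaces. It does not assert that the rate is attained on $X$ itself, and that question is not addressed here.
\end{rem}

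The optimality of Theorem~\ref{upperW} is more delicate, since no loss in the exponent can be tolerated and different frequencies have to reinforce one another. As in \cite{BT,Sei16}, the building block is a left shift on a space designed to control its resolvent.

\begin{lem}\label{shift}
Let $n\in\NN$, $0<\theta\le\pi$ and $\mu>0$, and write $u:=n/\mu$ and $a:=\min\{1,\theta\mu u^{1/2}\e^{-u}\}$. Suppose that $\theta\mu\ge1000$ and $1\le u\le3\log(n\theta)$. Then there exist a Banach space $(Z,\|\cdot\|)$, a second norm $|\cdot|\le\|\cdot\|$ on $Z$, an operator $S\in\B(Z)$ and a vector $g\in Z$ such that
\begin{enumerate}[\upshape(i)]
\item for both norms, $S$ is a contraction and $S-I$ has norm at most $\theta/100$;
\item $\T\subset\rho(S)$ and $\|R(\lambda,S)\|\le\mu$ for all $\lambda\in\T$;
\item $\|g\|\le C$, $|g|\le Ca$ and $|S^ng|\ge a$, where $C$ is an absolute constant.
\end{enumerate}
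\end{lem}

\begin{proof}[\textsc{Proof}]
Let $S$ be the left shift on sequences $f:\ZZ_+\to\CC$, and let $\beta:=\theta/100$. For $k,t\ge0$, set $\omega_k(t):=\binom{t+k}k\mu^{-k}$. Define
$$q_{-1}(f):=\sup_{t\ge0}|f(t)|,\qquad q_k(f):=\frac1\mu\sum_{t\ge0}\omega_k(t)|f(t)|\quad(k\ge0),$$
and
$$|f|:=\sup_{r\ge0}\frac{q_{-1}((S-I)^rf)}{\beta^r},\qquad\|f\|:=\sup_{r\ge0,\;k\ge-1}\frac{q_k((S-I)^rf)}{\beta^r}.$$
The sequences with $\|f\|<\infty$ form a Banach space $Z\subset\ell^1$. Each $\omega_k$ is non-decreasing, so $q_k(Sf)\le q_k(f)$, and (i) follows. For $\lambda\in\T$ and $f\in\ell^1$, let $(R_\lambda f)(t):=\sum_{s\ge0}\lambda^{-s-1}f(t+s)$. Since $\sum_{s\le t}\omega_k(s)=\mu\omega_{k+1}(t)$, one has $q_k(R_\lambda f)\le\mu q_{k+1}(f)$ for all $k\ge-1$. As $R_\lambda$ commutes with $S$ and inverts $\lambda-S$, this proves (ii).

Next consider $\omega(t):=\max_k\omega_k(t)$. The maximum is attained at $k=\lfloor t/(\mu-1)\rfloor$, and for this $k$ and $t\ge1$,
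$$\frac{\omega(t)}{\omega(t-1)}\le\frac{\omega_k(t)}{\omega_k(t-1)}=1+\frac kt\le\e^{2/\mu}.$$
At $t=n$ the maximising $k$ is at most $2u$. The inequality $u\le3\log(\pi u\mu)$ implies that $u\le C\mu$, so $k^2/n\le C$. By Stirling's formula, $\omega(n)\le\e^{k^2/n}u^k/k!\le Cu^{-1/2}\e^u$. Since $\omega$ is non-decreasing, it follows that
\begin{equation}\label{weight}
\omega(t)\le Cu^{-1/2}\e^u\,\e^{2(t-n)_+/\mu},\qquad t\ge0.
\end{equation}

Fix $\chi\in C_c^\infty(-1,1)$ with integral $1$, let $\gamma:=\theta/1000$, and define
$$f(t):=\e^{-2(t-n)/\mu}\int_{-1}^1\chi(s)\e^{\ii\gamma s(t-n)}\,\dd s,$$
so that $f(n)=1$. Applying $(S-I)^r$ multiplies the integrand by $(\e^{\ii\gamma s-2/\mu}-1)^r$. Because $\mu^{-1}\le\gamma$, this entire function of $s$ is bounded by $\beta^r$ on the disc $|s|\le2$. Cauchy's estimates and eight integrations by parts give
$$|((S-I)^rf)(t)|\le C\beta^r\e^{-2(t-n)/\mu}(1+\theta|t-n|)^{-8}.$$
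For $0\le d\le n$, concavity shows that $\log(1+\theta d)\ge\frac dn\log(1+\theta n)\ge\frac d{3\mu}$, so $\e^{2d/\mu}\le(1+\theta d)^6$. Hence, for all $r,t\ge0$,
$$|((S-I)^rf)(t)|\le C\beta^r\e^{-2(t-n)_+/\mu}(1+\theta|t-n|)^{-2}.$$
Together with \eqref{weight}, this gives $|f|\le C$ and
$$\|f\|\le C\max\big\{1,(\theta\mu)^{-1}u^{-1/2}\e^u\big\}=C/a.$$
Thus $g:=af$ satisfies (iii).
\end{proof}

\begin{thm}\label{lowerW}
Let $m$ be a non-increasing function satisfying \eqref{norm}. There exists a contraction $T$ on a Banach space such that $\sigma(T)\cap\T=\{1\}$, $m$ is a dominating function for the resolvent of $T$, and
$$\|T^n(I-T)\|\ge cW_m(n),\qquad n\ge10,$$
where $c>0$ is an absolute constant.
\end{thm}

\begin{proof}[\textsc{Proof}]
By taking direct sums, it suffices to find an $(m,1)$-admissible operator for each fixed $n\ge10$. For $j\ge1$, let $\theta_j:=32^{-j}\pi$ and $a_j:=\min\{1,h_n(\theta_j)\}$. Since $h_n(\theta)/\theta$ is non-increasing, $W_m(n)\le32^2\sum_j\theta_ja_j$.

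Let $\mu_j:=\min\{m(\theta_j),n\}$ and $u_j:=n/\mu_j$. Fix $D\ge\e$ such that $x\ge3000\log x$ for all $x\ge D$, and let $\mathcal J$ be the finite set of those $j$ for which $n\theta_j\ge D$ and $u_j\le3\log(n\theta_j)$. If $j\notin\mathcal J$, then either $\theta_j<D/n$, or else $\theta_j\ge D/n$ and $a_j\le n\theta_j\e^{-u_j}\le(n\theta_j)^{-2}$. Hence
$$W_m(n)\le C(n^{-1}+s),\qquad\mbox{where}\quad s:=\sum_{j\in\mathcal J}\theta_ja_j.$$
Lemma~\ref{rotate}(b), with $\theta=n^{-1}$ and $\mu=n$, provides an admissible operator with $\|T^n(I-T)\|\ge c/n$. It remains to find one with $\|T^n(I-T)\|\ge cs$ when $s>0$. Remove from $\mathcal J$ all $j$ with $\theta_j\le s/4$. For the remaining indices,
\begin{equation}\label{select}
\sum_{j}\theta_ja_j\ge\frac s2\quad\mbox{and}\quad\sum_{j}a_j\le\frac4s\sum_j\theta_ja_j\le4.
\end{equation}

For each of these indices $\theta_j\mu_j=n\theta_j/u_j\ge1000$, so Lemma~\ref{shift} applies to $\theta_j$ and $\mu_j$. The number $a$ in that lemma equals $a_j$; if $\mu_j=n$, both are equal to $1$. Denote the resulting objects by $Z_j$, $\|\cdot\|_j$, $|\cdot|_j$, $S_j$ and $g_j$, and let $T_j:=\e^{\ii\theta_j/10}S_j$. Equip the product of the spaces $Z_j$ with the norm
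$$\|f\|:=\max\Big\{\max_j\|f_j\|_j,\;\frac12\sum_j|f_j|_j\Big\},$$
and let $T$ be the direct sum of the operators $T_j$. Then $T$ is a contraction.

Let $0<|\vartheta|\le\pi$. By Lemma~\ref{rotate}(a), $R(\e^{\ii\vartheta},T_j)$ is bounded by $2/|\vartheta|$ for both norms on $Z_j$ unless $\theta_j/32<|\vartheta|\le\theta_j$. If no index is exceptional in this sense, then $\|R(\e^{\ii\vartheta},T)\|\le2/|\vartheta|\le m(|\vartheta|)$. Otherwise there is exactly one exceptional index $i$, and $2/|\vartheta|\le\mu_i/2$. Then $\|R(\e^{\ii\vartheta},T_j)f_j\|_j\le\mu_i\|f\|$ for all $j$, and
$$\frac12\sum_j|R(\e^{\ii\vartheta},T_j)f_j|_j\le\frac{\mu_i}2\|f_i\|_i+\frac{\mu_i}4\sum_{j\ne i}|f_j|_j\le\mu_i\|f\|.$$
Since $\mu_i\le m(\theta_i)\le m(|\vartheta|)$, the operator $T$ is admissible. Finally, $g:=(g_j)$ satisfies $\|g\|\le C$ by \eqref{select}, while Lemma~\ref{rotate}(a) gives
$$\|T^n(I-T)g\|\ge\frac12\sum_j\frac{\theta_j}{20}|S_j^ng_j|_j\ge\frac s{80}.\qedhere$$
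\end{proof}

Theorems~\ref{upperW} and~\ref{lowerW} identify $W_m(n)$ as the exact order of the slowest decay on general Banach spaces. They also settle the endpoint in Theorem~\ref{upper}.

\begin{ex}\label{endpoint}
Let $\theta_0:=\frac14$ and $\theta_{j+1}:=2\theta_j^2$. Let $m:=\theta_j^{-2}$ on $(\theta_{j+1},\theta_j]$ and $m:=16$ on $(\theta_0,\pi]$, so that \eqref{norm} holds. Set $n_j:=\lceil\frac32\theta_j^{-2}|\log\theta_j|\rceil$. For $t=n_j$ and any $X$, the expression in \eqref{Omega} is at most $2\theta_j^2$ on $(0,\theta_{j+1}]$, at most $2\theta_j^{3/2}$ on $(\theta_{j+1},\theta_j]$, and at most $C\theta_j^{-1}\e^{-1/(2\theta_j)}$ on $(\theta_j,\pi]$. Thus $\Omega_{m,X}(n_j)\le C\theta_j^{3/2}$. However, integrating over $[\theta_j/2,\theta_j]$ in \eqref{W} shows that $W_m(n_j)\ge c\theta_j^{3/2}|\log\theta_j|^{1/2}$ for large $j$. For the operator of Theorem~\ref{lowerW}, the conclusion of Theorem~\ref{upper} therefore fails when $c=1$.
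\end{ex}

\section{The case of regularly varying resolvent growth}\label{sec:regular}

Suppose now that $m$ is \emph{regularly varying} of index $-\alpha$, where $\alpha\ge1$. This means that $m(y\theta)/m(\theta)\to y^{-\alpha}$ as $\theta\to0$ for each $y>0$. The constants $c<1<b$ in Theorems~\ref{upper} and~\ref{lower} can then be sent to $1$, and the slowest decay is determined up to asymptotic equivalence.

Two facts from \cite[Section~1.5]{BGT} will be used. First, if $m$ is continuous and strictly decreasing, then $m^{-1}$ is regularly varying at infinity of index $-1/\alpha$. Second, if $f$ is regularly varying of index $\gamma$, then for any $K>1$ and $\delta>0$ Potter's bound $f(y)/f(x)\le K\max\{(y/x)^{\gamma+\delta},(y/x)^{\gamma-\delta}\}$ holds once $x$ and $y$ are sufficiently close to the limit point.

\begin{cor}\label{regular}
Let $X$ be a Banach space which is not isomorphic to a Hilbert space, and let $M\ge1$. Let $m$ be a continuous, strictly decreasing, regularly varying function which satisfies \eqref{norm}, and suppose that $\theta m(\theta)\to\infty$ as $\theta\to0$. For large $t$, let
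$$L(t):=\log\Phi_X\big(t\,m^{-1}(t)\big).$$
Then every $(m,M)$-admissible operator $T$ on a space $Y$ with $\Phi_Y\le\Phi_X$ satisfies
$$\limsup_{n\to\infty}\frac{\|T^n(I-T)\|}{m^{-1}(n/L(n))}\le M.$$
For some such operator on a closed subspace of $L^2(X)$, the quotient converges to $M$.
\end{cor}

\begin{proof}[\textsc{Proof}]
The case $1\notin\sigma(T)$ is trivial, since the decay is then exponential. Write $L=L(t)$ and $\theta_t:=m^{-1}(t/L)$. Then $L\to\infty$ and $L=O(\log t)$, so $\theta_t\to0$. By \eqref{Phi_prop}, $L(bt)=L(t)+O(1)$ for each $b>0$, and hence $\theta_{bt}\sim b^{-1/\alpha}\theta_t$. By Theorems~\ref{upper} and~\ref{lower} and Remark~\ref{subspace_rem}, it therefore suffices to show that $\Omega_{m,X}(t)\sim\theta_t$.

Potter's bound gives $1\le\theta_t/m^{-1}(t)\le2L^2$ for large $t$. Since $m(\theta_t)=t/L$, it follows from \eqref{Phi_prop} that
$$\log\Phi_X\big(\theta_tm(\theta_t)\big)=L+O(\log L).$$
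Fix $y\in(0,1)$ and let $\theta=y\theta_t$. Then $t/m(\theta)\sim y^\alpha L$, whereas $\log\Phi_X(\theta m(\theta))\ge L-O(\log L)$. Hence $\Omega_{m,X}(t)\ge y\theta_t$ for large $t$.

Now fix $y_0>1$. By Potter's bound there exists $\theta_1>0$ such that $t/m(y\theta_t)\ge y^{1/4}L$ whenever $y\ge y_0$ and $y\theta_t\le\theta_1$. For such $y$, the expression in \eqref{Omega} at $\theta=y\theta_t$ is at most
$$2y^2\theta_t\exp\big(L+O(\log L)-y^{1/4}L\big).$$
For large $t$ this is less than $\theta_t$, uniformly in $y$. The range $\theta\ge\theta_1$ contributes an exponentially small amount, while $\theta_t\ge t^{-1}$. Thus $\Omega_{m,X}(t)\le y_0\theta_t$ for large $t$.
\end{proof}

\begin{ex}
Let $m$ be as in Corollary~\ref{regular}, with $m(\theta)\sim A\theta^{-\alpha}$ for some $\alpha>1$. Then $L(n)\sim\log\Phi_X(n^{1-1/\alpha})$, which gives \eqref{headline} together with its sharpness.

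For $1\le p\le2$, interpolation and the choice $x_k=e_k$ in \eqref{Phi} show that $\Phi_{\ell^p}(N)=N^{2/p-1}$. By \eqref{local2}, $\Phi_{X^*}=\Theta(\Phi_X)$ for every $X$. Hence $\Phi_{\ell^p}(N)=\Theta(N^{|1-2/p|})$ for $1\le p\le\infty$. For $p\ne2$, the slowest decay on closed subspaces of $L^2(\ell^p)$ is therefore asymptotic to
$$M\left(\Big|1-\frac2p\Big|\Big(1-\frac1\alpha\Big)\frac{A\log n}n\right)^{1/\alpha}.$$
The case $p=1$ gives the slowest decay over all Banach spaces. In particular, for every $\alpha>1$ there is a contraction with resolvent growth $O(|\theta|^{-\alpha})$ for which $\|T^n(I-T)\|=\Theta((n^{-1}\log n)^{1/\alpha})$.
\end{ex}

\begin{ex}
Corrections of smaller order also occur. For $k\ge3$, define $p_k\in(1,2)$ by $2/p_k-1=k^{-1}\log_2k$, and let $X$ be the $\ell^2$-sum of the spaces $\ell^{p_k}$ of dimension $2^k$. The $d$-dimensional space $\ell^p$ has constants $\min\{d,N\}^{2/p-1}$ for $p\le2$, and the constants of an $\ell^2$-sum are the supremum of those of its summands. Thus $\Phi_X(2^l)=l$ for $l\ge3$. With $m$ as in the previous example, the slowest decay on closed subspaces of $L^2(X)$ is asymptotic to $M(An^{-1}\log\log n)^{1/\alpha}$.
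\end{ex}

\begin{ex}
Finally, let $m$ be as in Corollary~\ref{regular}, with $m(\theta)\sim A\theta^{-1}|\log\theta|^\beta$ for some $\beta>0$, and take $X=\ell^1$. Then $m^{-1}(t)\sim At^{-1}(\log t)^\beta$ and $L(n)\sim\beta\log\log n$. The slowest decay over all Banach spaces is thus asymptotic to
$$MA\beta\,\frac{(\log n)^\beta\log\log n}n.$$
In this case \eqref{mlog} gives only $O(n^{-1}(\log n)^{\beta+1})$.
\end{ex}

\end{document}
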